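# Extended Theories of Gravitation and Their Brans-Dicke Frames

Claude

*Autonomous unpublished manuscript*

**Abstract:** We shall determine all torsionless Palatini Lagrangians whose connection equation enforces Ehlers-Pirani-Schild compatibility point by point, in any dimension $m\ge3$. The Lagrangian is assumed to be analytic, to be parity even and to contain a Hilbert term. Otherwise it depends arbitrarily on the full curvature and on tensor matter fields.

There are exactly two families. One consists of conformal Legendre transforms of Lovelock Lagrangians. The other consists of functions of the scalar curvature and the skew Ricci tensor, and it accounts for all non-integrable Weyl geometries. The families meet precisely in Palatini-$f(\mathcal R)$ theories, and no higher order correction can combine them.

Each family is equivalent, at the level of actions, to a metric theory of Brans-Dicke type. The known equivalence for Palatini-$f(\mathcal R)$ theories is thereby extended to all extended theories of gravitation in this class.

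## 1. Introduction

General Relativity (GR) fits astrophysical and cosmological data if one adds sources which so far have been seen only through their gravitational effects. One may try instead to modify the gravitational dynamics. There are very many ways of doing so, and a principle is needed to select among them.

Ehlers, Pirani and Schild (EPS) supplied one: light rays and freely falling particles must define compatible structures on spacetime; see [1]. A theory whose dynamics enforces this compatibility is called an *extended theory of gravitation* (ETG); see [2], [3], [4]. Fatibene and Garruto showed in [4] that Palatini-$f(\mathcal R)$ theories, the basic examples of ETG, are equivalent to Brans-Dicke theories at the level of actions, in any dimension. They also remarked that other ETG exist.

Similar equivalences are known for other prescribed forms of the Lagrangian. Functions of the symmetric Ricci tensor can be mapped into GR; see [5]. For torsionless connections the skew Ricci tensor adds a massive vector field; see [6], [7], [8], [9]. Functions of the three traces of the curvature are analysed in [10]. For an arbitrary dependence on the curvature, it is known that Lovelock Lagrangians are singled out by asking that the Levi-Civita connection of $g$ itself solve the connection equation; see [11], [12], [13]. That requirement already excludes nonlinear $f(\mathcal R)$.

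To our knowledge it has not been determined which Lagrangians are ETG, or whether they all have a Brans-Dicke frame. We shall answer both questions, allowing the Weyl geometry to be non-integrable and matter to couple to the curvature. The main new step is the proof that there are only two families of ETG, including the obstruction to mixing them. Compatibility is required to follow from the connection equation at each point, as it does in [4]. We shall make this precise in Section 3.

In Section 2 we shall recall the EPS framework. In Section 3 we shall fix the class of Lagrangians and present the two families. In Section 4 we shall prove that there are no others. In Section 5 we shall obtain their Einstein and Brans-Dicke frames. In the conclusions we shall discuss consequences and limits of the result.

## 2. EPS framework

Let $M$ have dimension $m\ge3$ and set $\alpha:=\frac{m-2}2$. Let $g$ be a metric of signature $(-,+,\dots,+)$ and $\Gamma$ a torsionless connection with covariant derivative $\nabla$. Vectors and covectors are identified by $g$, except when $g$ is varied.

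We shall use twice an elementary fact about the light cone. Let $Z(\eta)$ be a vector valued quadratic form which is parallel to $\eta$ whenever $\eta$ is null. Then $Z\wedge\eta=|\eta|^2\omega$ for a bivector $\omega$ linear in $\eta$. Since $\omega\wedge\eta=0$, one has $\omega=X\wedge\eta$ for a constant $X$. Hence $Z-|\eta|^2X$ is always parallel to $\eta$, and

$$Z(\eta)=|\eta|^2X+2(Y\cdot\eta)\,\eta \tag{2.1}$$

for a constant $Y$.

The pair $(g,\Gamma)$ is *EPS-compatible* if the null geodesics of $g$ are autoparallel trajectories of $\Gamma$. By (2.1) this means (see [1], [14])

$$\Gamma^\mu_{\nu\rho}=\{g\}^\mu_{\nu\rho}+g_{\nu\rho}X^\mu+\delta^\mu_\nu Y_\rho+\delta^\mu_\rho Y_\nu . \tag{2.2}$$

A projective transformation sets $Y=-X$ and gives a Weyl connection with covector $X$. The Weyl geometry is *integrable* if $dX=0$.

Equivalently, the non-metricity $Q_{\mu\nu\rho}:=\nabla_\mu g_{\nu\rho}$ belongs to the space $\mathcal Q$ of tensors

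$$Q(w,v)_{\mu\nu\rho}=w_\mu g_{\nu\rho}+v_\nu g_{\mu\rho}+v_\rho g_{\mu\nu}, \tag{2.3}$$

where $w=-2Y$ and $v=-X-Y$. This condition is unchanged by conformal rescalings of $g$.

## 3. Palatini theories

We set $R^\mu{}_{\nu\rho\beta}=\partial_\rho\Gamma^\mu_{\beta\nu}-\partial_\beta\Gamma^\mu_{\rho\nu}+\dots$ and

$$R_{\nu\beta}=R^\mu{}_{\nu\mu\beta},\qquad \mathcal R=g^{\nu\beta}R_{\nu\beta},\qquad \Omega_{\rho\beta}=R^\mu{}_{\mu\rho\beta}=2R_{[\rho\beta]} .$$

Let us consider Lagrangians

$$L=\sqrt g\,F(g,R,\psi)+\mathcal L_m , \tag{3.1}$$

where $R$ is the full curvature of $\Gamma$ and $\psi$ is a finite collection of tensor fields. The matter Lagrangian $\mathcal L_m$ is arbitrary but does not contain $\Gamma$.

We assume that $F$ is a scalar under all changes of frame, including reflections, and that it is analytic near $R=0$, $\psi=0$. At $\psi=0$ its term linear in $R$ is then a multiple of $\mathcal R$. We assume this multiple is not zero and normalize it to $1$.

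Lagrangians are identified if they agree near $R=0$, $\psi=0$. Both $R$ and $\psi$ count as degree one, and $O(n)$ denotes a series starting at degree $n$ or higher.

### *The connection equation*

At a point, let $K$ be the space of curvature tensors of torsionless connections. Let $\mathcal G$ be the space of tensors $\gamma^\mu_{\nu\rho}=\gamma^\mu_{\rho\nu}$. We write $x\otimes\eta^2$ for $x^\mu\eta_\nu\eta_\rho$, and we set

$$(\xi\wedge\gamma)^\mu{}_{\nu\rho\beta}=\xi_\rho\gamma^\mu_{\beta\nu}-\xi_\beta\gamma^\mu_{\rho\nu},\qquad s^\mu=g^{\nu\rho}\gamma^\mu_{\nu\rho},\qquad t_\nu=\gamma^\mu_{\mu\nu}.$$

The traces $s$ and $t$ are independent, and $\mathcal G_0$ will denote their common kernel. One has

$$\mathcal R(\xi\wedge\gamma)=\xi\cdot(s-t),\qquad \Omega(\xi\wedge\gamma)=\xi\wedge t,\qquad \xi\wedge(x\otimes\xi^2)=0 . \tag{3.2}$$

Let $P:=\partial(\sqrt gF)/\partial R$, regarded as a linear form on $K$, and let $e^\mu=dx^\mu$. A variation $\gamma$ of the connection changes $R$ by $e^\mu\wedge\nabla_\mu\gamma$. The connection equation is therefore $E=0$, where

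$$E(\gamma):=\tfrac1{\sqrt g}(\nabla_\mu P)(e^\mu\wedge\gamma)=D(Q)(\gamma)+S(\gamma),\qquad D(Q)(\gamma):=\tfrac1{\sqrt g}(\partial_gP\cdot Q_\mu)(e^\mu\wedge\gamma). \tag{3.3}$$

The term $S$ collects the terms in $\nabla R$ and $\nabla\psi$.

For the Hilbert Lagrangian $S=0$, and $D$ is the operator

$$D_1(Q)(\gamma)=\tfrac1{\sqrt g}\left[\nabla_\mu(\sqrt gg^{\nu\rho})\,\gamma^\mu_{\nu\rho}-\nabla_\rho(\sqrt gg^{\nu\rho})\,t_\nu\right].$$

It is invertible, which is the classical fact that the Palatini variation gives $Q=0$ for $m\ge3$. Substituting (2.3) yields

$$D_1(Q(w,v))(\gamma)=(\alpha w+v)\cdot(s-t)+(m-1)\,v\cdot t . \tag{3.4}$$

Thus $D_1\mathcal Q$ is exactly the annihilator of $\mathcal G_0$. In general $D=D_1+O(1)$, so $D$ is invertible for small $(R,\psi)$.

From now on, *$F$ is an ETG if, for all fields, $Q\in\mathcal Q$ at every point where $(R,\psi)$ is small and $E$ vanishes.*

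The first derivatives of $g$ can be changed freely at a point. Hence the definition is equivalent to $Q-D^{-1}E\in\mathcal Q$ for all fields. In physical terms, a small source for the connection can violate compatibility only by a comparably small amount, and only where the source is present.

### *Theories of Proca type*

We say that $F$ is of *Proca type* if

$$F=f(\mathcal R,\Omega,\psi), \tag{3.5}$$

where $g$ may be used for contractions.

Set $\varphi^\alpha=\partial f/\partial\mathcal R$ and $\tilde g=\varphi g$. Then $P(r)=\sqrt{\tilde g}\,\tilde g^{\nu\rho}r_{\nu\rho}+\frac12\mathcal B^{\mu\nu}\Omega_{\mu\nu}(r)$ for a skew density $\mathcal B$. The connection equation says that the operator $D_1$ of $\tilde g$ sends $\nabla\tilde g$ to a multiple of $\gamma\mapsto(\nabla_\mu\mathcal B^{\mu\nu})t_\nu$. This form annihilates $\mathcal G_0$, so $\nabla\tilde g\in\mathcal Q$ by (3.4). Accordingly, every theory of Proca type is an ETG.

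### *Theories of Lovelock type*

The Lovelock scalars (see [15]) are

$$\Lambda_k=2^{-k}\,\delta^{\rho_1\beta_1\dots\rho_k\beta_k}_{\mu_1\nu_1\dots\mu_k\nu_k}\prod_{i=1}^k g^{\nu_i\epsilon_i}R^{\mu_i}{}_{\epsilon_i\rho_i\beta_i}.$$

One has $\Lambda_1=\mathcal R$, and $\Lambda_k=0$ for $2k>m$. On the tensors $r_i=\zeta_i\wedge(y_i\otimes\theta_i^2)$ their polarizations are

$$\Lambda_k(r_1,\dots,r_k)=\langle\zeta_1\wedge\theta_1\wedge\dots\wedge\zeta_k\wedge\theta_k,\ y_1\wedge\theta_1^\sharp\wedge\dots\wedge y_k\wedge\theta_k^\sharp\rangle . \tag{3.6}$$

Here $\langle\,,\rangle$ is the determinant pairing, and the metric enters only through $\theta^\sharp=g^{-1}\theta$.

Choose constants $c_k$ with $c_1=1$, and an invariant analytic function $u(\tau,\psi)$ with $\partial_\tau u(0,0)=0$. We say that $F$ is of *Lovelock type* if

$$F=\mathop{\rm crit}_{\sigma,\tau}\Big[\sum_{1\le k\le m/2}c_k\,e^{(\frac m2-k)\sigma}\Lambda_k-\sigma\tau+u(\tau,\psi)\Big], \tag{3.7}$$

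where crit denotes the critical value. At $R=0$, $\psi=0$ the point $\sigma=\tau=0$ is critical, with Hessian determinant $-1$. It therefore continues to a unique analytic critical point, with $\sigma=O(1)$ and $\tau=\alpha\mathcal R+O(2)$.

By criticality, $P$ is the derivative with respect to $R$ of $\sqrt{\tilde g}\sum c_k\Lambda_k(\tilde g,R)$ at fixed $\tilde g=e^\sigma g$. The second Bianchi identity removes the explicit terms in $\nabla R$ from (3.3). What remains is an invertible operator applied to $\nabla\tilde g$, so the connection equation is

$$\nabla\tilde g=0,\qquad\text{i.e.}\qquad Q=-d\sigma\otimes g . \tag{3.8}$$

Accordingly, every theory of Lovelock type is an integrable ETG.

We shall need two properties of this family. The first again follows from criticality. Add $c$ to $c_n$ and add to $u$ a series with lowest term $h(\tau,\psi)$ of degree $n$. Then $F$ changes by

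$$c\,\Lambda_n+h(\alpha\mathcal R,\psi)+O(n+1). \tag{3.9}$$

The second is that, for any constants $c_k$ and any $F$ in our class, one can choose $u$ so that (3.7) agrees with $F$ on the slice

$$R^\mu{}_{\nu\rho\beta}=\lambda\,(\delta^\mu_\rho g_{\nu\beta}-\delta^\mu_\beta g_{\nu\rho}),\qquad \psi\ \text{arbitrary}. \tag{3.10}$$

To see this, let $F(\lambda,\psi)$ and $\ell(\sigma,\lambda)=m(m-1)\lambda e^{\alpha\sigma}+\dots$ be the restrictions to the slice of $F$ and of the sum in (3.7). Since $\ell_{\lambda\sigma}(0,0)\ne0$, the equation $\ell_\lambda=F_\lambda$ defines $\sigma(\lambda,\psi)$. For the same reason $\tau=\ell_\sigma$ can be inverted to give $\lambda(\tau,\psi)$. The analytic function $u:=F-\ell+\sigma\tau$ then satisfies $u_\tau=\sigma$, as required.

## 4. Classification of extended theories

Fix $g,R,\psi,Q$, a covector $\xi$, a tensor $\gamma'\in\mathcal G$ and a variation $\psi'$. In coordinates $z$, consider the fields $g+Q_\mu z^\mu$, $\psi+(\xi\cdot z)\psi'$ and

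$$\Gamma^\mu_{\nu\rho}=-\tfrac13\left(R^\mu{}_{\nu\rho\beta}+R^\mu{}_{\rho\nu\beta}\right)z^\beta+\tfrac12(\xi\cdot z)^2\gamma'^\mu_{\nu\rho}. \tag{4.1}$$

At $z=0$ they have curvature $R$, non-metricity $Q$, $\nabla R=\xi\otimes(\xi\wedge\gamma')$ and $\nabla\psi=\xi\otimes\psi'$. This also shows that the tensors $\xi\wedge\gamma$ span $K$.

Let $\delta$ denote the derivative in the direction $(\xi\wedge\gamma',\psi')$ at fixed $g$. For these fields $S$ is

$$S_F(\gamma)=\delta(\partial_RF)(\xi\wedge\gamma),$$

and the connection equation at $z=0$ is solved by $Q_F:=-D^{-1}S_F$. If $F$ is an ETG, then $Q_F\in\mathcal Q$ for all choices of the data.

For a theory of Lovelock type, (3.8) gives $Q_F=w\otimes g$ with $(1+\partial_g\sigma\cdot g)\,w=-(\delta\sigma)\,\xi$. In that case $Q_F$ is a multiple of $\xi\otimes g$.

### *The difference of two extended theories*

Let $F$ and $F'$ be ETG with $F-F'=G+O(n+1)$, where $G$ is homogeneous of degree $n\ge2$. Their operators $D$ differ by $O(n-1)$, while $S_G$ has degree $n-2$. Hence

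$$Q_F-Q_{F'}=-D_1^{-1}S_G+O(n-1). \tag{4.2}$$

The left hand side lies in $\mathcal Q$, so $S_G$ annihilates $\mathcal G_0$. For all $\gamma_0\in\mathcal G_0$ we thus have

$$\partial_R^2G(\xi\wedge\gamma',\xi\wedge\gamma_0)=0,\qquad \partial_\psi\partial_RG(\xi\wedge\gamma_0)=0 . \tag{4.3}$$

Let $K_0$ be the span of the tensors $\xi\wedge\gamma_0$. A linear form $p$ which annihilates $K_0$ satisfies $p(\xi\wedge\gamma)=y\cdot(s-t)+J\cdot t$, with $y$ and $J$ linear in $\xi$. Taking $\gamma=x\otimes\xi^2$ gives $|\xi|^2y=((y-J)\cdot\xi)\,\xi$. Hence $y$ is a constant multiple of $\xi$, and $J\cdot\xi=0$. By (3.2), $p$ is a combination of $\mathcal R$ and the components of $\Omega$, and conversely these annihilate $K_0$. Therefore

$$K_0=\{r\in K:\ \mathcal R(r)=0,\ \Omega(r)=0\}. \tag{4.4}$$

The second equation in (4.3) now shows that $G-G|_{\psi=0}$ depends only on $(\mathcal R,\Omega,\psi)$.

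It remains to study $G|_{\psi=0}$. We shall adapt the alternation argument familiar from null Lagrangians; see [16]. Let $\Phi$ be the polarization of $G|_{\psi=0}$, evaluated on

$$r_i=\xi_i\wedge(x_i\otimes\eta_i^2),\qquad i=1,\dots,n,\qquad |\eta_1|^2=0=x_1\cdot\eta_1 .$$

By (2.1), a linear form vanishing on all such $x_1\otimes\eta_1^2$ is a combination of $s$ and $t$. These tensors therefore span $\mathcal G_0$, and the tensors $r_1$ span $K_0$.

By (4.3), $\Phi$ changes sign when $\xi_1$ is exchanged with any other $\xi_i$. It is thus alternating in all the $\xi_i$. By (3.2) it vanishes when $\xi_i=\eta_i$, and so by alternation it vanishes when $\xi_j=\eta_i$ for any $i,j$. Hence $\Phi$ depends on the $\xi_i$ only through their exterior product modulo the span of the $\eta_i$.

It follows that $\Phi=0$ whenever all the $\xi_i$ and $\eta_i$ lie in a subspace of dimension less than $2n$. Indeed, for generic $\eta_i$ in that subspace the quotient has dimension less than $n$, and the remaining cases follow by continuity. In particular $\Phi=0$ if $2n>m$.

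Let then $2n\le m$. Generic $\eta_i$ span a non-degenerate subspace, so it is enough to take the $\xi_i$ orthogonal to all the $\eta_j$. Polynomial invariants of vectors under the full orthogonal group are polynomials in their scalar products; see [17]. Alternation removes every monomial containing a product $\xi_i\cdot\xi_j$. Each $\xi_i$ is therefore paired with some $x_j$, and

$$\Phi=h(\eta)\,\det(\xi_i\cdot x_j). \tag{4.5}$$

Here $h$ is a polynomial in $\eta_{ij}:=\eta_i\cdot\eta_j$, with $\eta_{11}=0$, and it is quadratic in each $\eta_i$.

If $n=2$, degree counting makes $h$ a multiple of $\eta_{12}^2$. If $n\ge3$, fix $j\ge3$ and take the other $\eta_i$ generic. Suppose that $\eta_j$ lies in their span. We can choose $\xi_i=x_i$ orthonormal and orthogonal to that span, so that $h=\Phi$. All the $\xi_i$ and $\eta_i$ then lie in a subspace of dimension $2n-1$, so $h=0$.

As a quadratic form in $\eta_j$, $h$ is thus proportional to the squared length of the component of $\eta_j$ orthogonal to that span. In particular it is unchanged by adding multiples of the other $\eta_i$ to $\eta_j$. We can use this freedom to make $\eta_3,\dots,\eta_n$ orthogonal to one another and to $\eta_1,\eta_2$. The only possible monomial is then $\eta_{12}^2\eta_{33}\cdots\eta_{nn}$.

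In all cases, $h=c\det(\eta_{ij})$ for a constant $c$. By (3.6), the Lovelock scalar $\Lambda_n$ gives exactly (4.5) with $h=\det(\eta_{ij})$. Thus $\Lambda_n$ is not constant along $K_0$, whereas $G-c\Lambda_n$ is.

*Accordingly, the lowest order difference of two ETG has the form*

$$G=c\,\Lambda_n+G'(\mathcal R,\Omega,\psi). \tag{4.6}$$

### *Comparison with the two families*

Let $F$ be an ETG which is not of Proca type. Let $k$ be the lowest degree in which it is not a function of $(\mathcal R,\Omega,\psi)$. The terms of lower degree form an ETG of Proca type, so (4.6) gives

$$F=f(\mathcal R,\Omega,\psi)+c\,\Lambda_k+O(k+1),\qquad c\ne0,\quad 2\le k\le \tfrac m2 . \tag{4.7}$$

Next let $F$ be an ETG which is not of Lovelock type. Its terms of degree at most one form a Lagrangian of Lovelock type. Suppose that a Lagrangian $F_L$ of Lovelock type agrees with $F$ below degree $n$, and apply (4.6). If $G'$ does not depend on $\Omega$, then by (3.9) we can adjust $c_n$ and $u$ to obtain agreement in degree $n$ as well.

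This process must stop. Otherwise the $c_k$ would be fixed after finitely many steps, and we could take the Lagrangian $F_*$ with these constants which agrees with $F$ on the slice (3.10). Let $F_N$ be the approximation which agrees with $F$ through degree $N\ge m/2$. By (3.9), a difference in degree at most $N$ between the functions $u$ of $F_*$ and $F_N$ would be visible on the slice. Hence $F-F_*=O(N+1)$ for all $N$. By analyticity $F=F_*$, against our assumption.

There is therefore a degree $j\ge2$ for which

$$F=F_L+G(\mathcal R,\Omega,\psi)+O(j+1),\qquad \partial G/\partial\Omega\not\equiv0, \tag{4.8}$$

with $G$ homogeneous of degree $j$. Any term in $\Lambda_j$ has been absorbed in $F_L$.

### *The obstruction to mixing*

We shall now show that no ETG satisfies both (4.7) and (4.8).

Let us first use (4.8). Write $dG=G_{\mathcal R}\,d\mathcal R+\frac12B^{\mu\nu}d\Omega_{\mu\nu}+G_\psi\,d\psi$, with $B$ skew. Then

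$$S_G(\gamma)=\delta G_{\mathcal R}\ \xi\cdot(s-t)+J\cdot t,\qquad J^\nu:=\xi_\mu\,\delta B^{\mu\nu}.$$

By (3.4) and (4.2),

$$Q_F=b\,\xi\otimes g+Q(-v/\alpha,v)+Q',\qquad v:=-\frac{J}{m-1}, \tag{4.9}$$

where $b$ is a scalar function and $Q'\in\mathcal Q$ is $O(j-1)$. The vector $v$ is orthogonal to $\xi$, has degree $j-2$, and depends on $R$ only through $(\mathcal R,\Omega)$.

Let us now use (4.7). By (3.2) and (3.4), the term $f$ does not contribute to $D(Q)(\gamma_0)$ when $Q\in\mathcal Q$ and $\gamma_0\in\mathcal G_0$. For such arguments

$$D(Q)(\gamma_0)=c\,D_k(Q)(\gamma_0)+O(k),$$

where $D_k$ is the operator (3.3) of $\Lambda_k$, of degree $k-1$ in $R$.

Take $\xi\ne0$ null, $x\cdot\xi=0$ and $\gamma_0=x\otimes\xi^2\in\mathcal G_0$. Since $\xi\wedge\gamma_0=0$, both $D(\xi\otimes g)(\gamma_0)$ and $D(Q_F)(\gamma_0)=-S_F(\gamma_0)$ vanish. Inserting (4.9) and taking the terms of degree $j+k-3$, we obtain

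$$D_k\big(Q(-v/\alpha,v)\big)(\gamma_0)=0 . \tag{4.10}$$

Replace $R$ by $R+\lambda r$ with $r\in K_0$, which leaves $v$ unchanged. The coefficient of $\lambda^{k-1}$ shows that (4.10) holds, for the same $v$, with $D_k$ evaluated at $r$.

Moreover, the left hand side does not change if one adds any $\xi\wedge\gamma$ to $r$, because the extra terms in (3.6) contain $\xi\wedge\xi$. Choosing $t=0$ and $\xi\cdot s\neq0$, this changes $\mathcal R(r)$ at will and preserves $\Omega(r)$. Hence, for fixed $v$, equation (4.10) holds at every $r$ with $\Omega(r)=0$. So does its polarization in $r$.

Let us compute this polarization on $r_i=\zeta_i\wedge(y_i\otimes\theta_i^2)$, $i=2,\dots,k$. These satisfy $\Omega(r_i)=0$ if $y_i\cdot\theta_i=0$. Set $y_1=x$, $\theta_1=\xi$ and

$$\Theta=\xi\wedge\zeta_2\wedge\theta_2\wedge\dots\wedge\zeta_k\wedge\theta_k,\qquad \Xi=y_1\wedge\theta_1^\sharp\wedge\dots\wedge y_k\wedge\theta_k^\sharp .$$

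Let $\Xi_i$ be $\Xi$ with $\theta_i^\sharp$ omitted.

Along $Q(w,v)_\mu$, the factor $\sqrt g$ varies by $(\frac m2w_\mu+v_\mu)\sqrt g$. The vector $\theta^\sharp$ varies by $-w_\mu\theta^\sharp-\theta_\mu v^\sharp-(v\cdot\theta)e_\mu$, where $e_\mu$ is the basis dual to $e^\mu$. We insert this in (3.6) with $\zeta_1=e^\mu$ and sum over $\mu$.

The terms in $\theta_\mu v^\sharp$ drop out, because $\theta_i\wedge\Theta=0$. For the terms in $e_\mu$ we move $e_\mu$ to the front, which gives a minus sign, and use $\langle e^\mu\wedge\Theta,e_\mu\wedge\Xi_i\rangle=(m-2k+1)\langle\Theta,\Xi_i\rangle$. The polarization of $\frac1kD_k(Q(w,v))(\gamma_0)$ is thus

$$\big\langle\big((\tfrac m2-k)w+v\big)\wedge\Theta,\ \Xi\big\rangle+(m-2k+1)\sum_{i=1}^k(v\cdot\theta_i)\,\langle\Theta,\Xi_i\rangle . \tag{4.11}$$

Suppose that $v\ne0$. Since $v\cdot\xi=0$, there is a unit spacelike vector $e$ orthogonal to $\xi$ with $v\in{\rm span}(\xi,e)$. Let $W$ be a Lorentzian 3-plane containing $\xi$ and $e$, and make the following choices.

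- Set $x=\zeta_2=e$.
- Take $\theta_2\in W$ with $\theta_2\cdot\xi\neq0$ and $\theta_2\cdot v\neq0$.
- Take $y_2\in W$ with $y_2\cdot\theta_2=0$ and $y_2\cdot\xi\ne0$. This is possible since $\theta_2$ is not parallel to $\xi$.
- For $i\ge3$, set $y_i=\zeta_i$ and take the $\zeta_i,\theta_i$ orthonormal in $W^\perp$. This is possible since $m\ge2k$.

With $w=-v/\alpha$ the first term of (4.11) vanishes, because $v\wedge\Theta=0$. In the sum only $i=2$ survives, and (4.11) equals

$$(m-2k+1)\,(v\cdot\theta_2)\,(\xi\cdot y_2)\,(\xi\cdot\theta_2)\neq0 .$$

This contradicts (4.10). Hence $J=0$ for all null $\xi$.

The part of $J$ containing $\psi'$ is linear in $\xi$, so it vanishes identically and $\partial_\psi B=0$. The part containing $\gamma'$ is quadratic in $\xi$, so it equals $|\xi|^2J'$ with $J'$ independent of $\xi$. Since $J\cdot\xi=0$ for all $\xi$, we have $J'=0$. Taking $\gamma'$ with $t=0$ now gives $\partial_{\mathcal R}B=0$. Consequently

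$$G=G_1(\mathcal R,\psi)+G_2(\Omega),\qquad \partial^2G_2(\xi\wedge t,\xi\wedge t')=0 .$$

The polarization of $G_2$ on $\xi_1\wedge t_1,\dots,\xi_j\wedge t_j$ is alternating in the $\xi_i$ and skew in each pair $(\xi_i,t_i)$. It is therefore an exterior form of degree $2j$. Being invariant under all reflections, it vanishes. Thus $G_2=0$, which contradicts (4.8). Every ETG therefore belongs to one of the two families.

Finally, let $F$ belong to both. If some $c_k$ with $k\ge2$ were not zero, the lowest one would make $F$ vary along $K_0$, by (3.9). Hence $F=f(\mathcal R,\psi)$. Conversely, any such function is of Lovelock type, as one sees by matching it on (3.10) with $c_k=0$ for $k\geq2$. We have proved the following result.

**Theorem.** *In dimension $m\ge3$, a Lagrangian (3.1) is an ETG if and only if it is of Proca type (3.5) or of Lovelock type (3.7). It is of both types if and only if $F=f(\mathcal R,\psi)$.*

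## 5. Helmholtz Lagrangians for extended theories

For a theory of Proca type, introduce two scalars $\varphi>0$ and $\chi$, and consider

$$L_H=\sqrt g\left[\varphi^\alpha(\mathcal R-\chi)+f(\chi,\Omega,\psi)\right]+\mathcal L_m . \tag{5.1}$$

Their field equations are $\chi=\mathcal R$ and $\varphi^\alpha=\partial_\chi f$. These determine both scalars algebraically, and substituting them back gives (3.1). Keeping $\chi$ as a field is the usual Lagrange multiplier device, and it avoids the inversion of $f'$ made in [4]. This step and those below hold for any smooth $f$, at any curvature for which $\partial_{\mathcal R}f>0$.

For a theory of Lovelock type, let $\varphi=e^\sigma$ and $\tilde g=\varphi g$, and consider

$$L_H=\sqrt{\tilde g}\sum_kc_k\Lambda_k(\tilde g,R)+\sqrt g\left[u(\tau,\psi)-\tau\ln\varphi\right]+\mathcal L_m . \tag{5.2}$$

Here $\varphi$ and $\tau$ are auxiliary fields on the branch selected in (3.7).

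### *Einstein frame*

In (5.1), set $\tilde g=\varphi g$ and $\Gamma=\{\tilde g\}+C$. Using $\tilde g$ for contractions, one has

$$\sqrt g\,\varphi^\alpha\mathcal R=\sqrt{\tilde g}\,\big[\tilde R+N(C,C)\big]+({\rm Div}),\qquad N(C,C)=t\cdot s-\tilde g^{\nu\beta}C^\mu_{\beta\epsilon}C^\epsilon_{\mu\nu},$$

where $\tilde R$ is the scalar curvature of $\tilde g$. The symmetric form $N$ is non-degenerate, since $2N(C,\cdot)=-D_1(\nabla\tilde g)$.

Let $a:=t(C)$, so that $\Omega=da$, and split

$$C=C(a)+\hat C,\qquad C(a)^\mu_{\nu\rho}=\tfrac12\left(\delta^\mu_\nu a_\rho+\delta^\mu_\rho a_\nu-(m-1)\,\tilde g_{\nu\rho}a^\mu\right). \tag{5.3}$$

This is the vector distortion known from the Einstein-Proca case; see [6], [7]. Its traces are $t=a$ and $s=-\frac12(m-2)(m+1)a$. Hence $t(\hat C)=0$, and for every $\gamma\in\mathcal G$ a direct contraction gives

$$N(C(a),\gamma)=-\kappa\,a\cdot t(\gamma),\qquad \kappa:=\tfrac14(m-1)(m-2).$$

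The splitting is therefore $N$-orthogonal, and $N$ is non-degenerate on the tensors $\hat C$. Without using any field equation we obtain

$$L_H=\sqrt{\tilde g}\left[\tilde R-\kappa\,\tilde g^{\mu\nu}a_\mu a_\nu+N(\hat C,\hat C)\right]+\sqrt g\left[f(\chi,da,\psi)-\varphi^\alpha\chi\right]+\mathcal L_m+({\rm Div}), \tag{5.4}$$

with $g=\varphi^{-1}\tilde g$. The field equation of $\hat C$ is $\hat C=0$. What remains is GR for $\tilde g$, coupled to matter, a Proca field and two auxiliary scalars.

In (5.2), the connection equation is equivalent to $\Gamma=\{\tilde g\}$ at weak curvature, as in (3.8). Since the variation with respect to $\Gamma$ vanishes there, substituting $\Gamma=\{\tilde g\}$ in the action leaves the other field equations unchanged. The result is metric Lovelock gravity for $\tilde g$, with a modified matter sector.

### *Brans-Dicke frame*

Let $R_g$ be the scalar curvature of $g$, and return to $g$ as an independent field. One has

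$$\sqrt{\tilde g}\,\tilde R=\sqrt g\,\varphi^\alpha\left(R_g+\kappa|\nabla\ln\varphi|^2\right)+({\rm Div}).$$

A theory of Proca type then becomes

$$L_{BD}=\sqrt g\left[\varphi^\alpha\left(R_g+\kappa|\nabla\ln\varphi|^2-\kappa|a|^2\right)+f(\chi,da,\psi)-\varphi^\alpha\chi\right]+\mathcal L_m , \tag{5.5}$$

and a theory of Lovelock type becomes

$$L_{BD}=\sqrt g\Big[\varphi^\alpha\left(R_g+\kappa|\nabla\ln\varphi|^2\right)+\sum_{k\ge2}c_k\,\varphi^{m/2}\Lambda_k[\varphi g]+u(\tau,\psi)-\tau\ln\varphi\Big]+\mathcal L_m . \tag{5.6}$$

Here $\Lambda_k[\varphi g]$ is computed from the metric $\varphi g$ and its Levi-Civita curvature. These terms are the conformal couplings of Oliva and Ray; see [18]. For the analogous treatment of metric $f$(Lovelock) theories see [19].

*Accordingly, every ETG in the class (3.1) is equivalent at the level of actions to a Brans-Dicke theory with parameter $\omega=-\frac14(m-1)(m-2)$, supplemented either by a Proca field or by conformal Lovelock couplings.* Solutions correspond one-to-one, within the ranges stated above, through $\Gamma=\{\varphi g\}+C(a)$ and $\Gamma=\{\varphi g\}$ respectively.

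If $f=f(\mathcal R)$, the field equation of $a$ in (5.5) is $a=0$. If in addition $f''\ne0$, one can eliminate $\chi$ and recover the equivalence of [4].

## 6. Conclusions and Perspectives

The value of $\omega$ found in [4] is common to all ETG in our class. Palatini-$f(\mathcal R)$ theories are characterized as the intersection of the two families.

### *Examples*

In dimension three every ETG is of Proca type. In dimension four the only other possibility is $f(\mathcal R,\psi)+c\Lambda_2$ with $c$ constant. Its Gauss-Bonnet term is topological in (5.6).

In higher dimensions (3.7) contains nonlinear functions of several Lovelock scalars. For $m=6$, extremizing $\varphi^2\mathcal R+c\,\varphi\Lambda_2-(\varphi-1)^2/2\varepsilon$ over $\varphi$ gives the ETG

$$F=\frac1{2\varepsilon}\left[\frac{(1+\varepsilon c\Lambda_2)^2}{1-2\varepsilon\mathcal R}-1\right].$$

For $m\geq4$, both $\mathcal R+b\,\Omega_{\mu\nu}\Omega^{\mu\nu}$ and $\mathcal R+c\Lambda_2$ are ETG. However, if $bc\ne0$, the Lagrangian $\mathcal R+b\,\Omega_{\mu\nu}\Omega^{\mu\nu}+c\Lambda_2$ is not, and no terms of higher degree can repair it.

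### *Non-integrable Weyl geometries*

Comparing (5.3) with (2.2), the Weyl covector of a theory of Proca type satisfies

$$X=-\tfrac12\left[(m-1)\,a+d\ln\varphi\right],\qquad dX=-\tfrac{m-1}2\,\Omega .$$

The geometry is thus non-integrable exactly where the Proca field strength is not zero. This already happens for $f=\mathcal R-\frac14\Omega_{\mu\nu}\Omega^{\mu\nu}$, which gives the Einstein-Proca system; see [6]. Since theories of Lovelock type are integrable, the Theorem shows that this is the only mechanism available in the class (3.1).

### *Limits of the result*

Our definition asks that compatibility follow from the connection equation at each point. Asking only that all solutions be compatible is a priori weaker, since derivatives of the field equations might impose further constraints. Both families have the weaker property, but we have not shown that they exhaust it.

The classification also uses analyticity at zero curvature, the Hilbert term, invariance under reflections and the absence of torsion. It does not cover matter Lagrangians containing the connection, which provide further ETG; see [3]. The equivalences of Section 5 do not rely on analyticity, so it is natural to ask whether the same list is complete for smooth Lagrangians at strong curvature.
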